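\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Targeted searches for gravitational waves from radio pulsars without a noise model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Upper limits on the strain $h_0$ of a known pulsar rely on a statistical model of the detector noise. We show that no such model is needed. If $\hat A_R$ and $\hat A_L$ are the estimated amplitudes of the two circular polarizations, then $\frac{25}{6}\max(|\hat A_R|,|\hat A_L|)$ is a 95\% upper limit for every realization of the noise. The probability is taken over the random orientation and phase of the star, as already assumed in Bayesian searches. The constant cannot be lowered to 4. In Gaussian noise with the sky-averaged detector response, the mean limit is $10.7\sqrt{S/T}$, comparable with the $10.8\sqrt{S/T}$ published for the Bayesian method. Its median is within 19\% of the smallest possible for any valid limit. If a Gaussian noise floor is known, a variant tolerates any independent disturbance and comes within 8\%.
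\end{abstract}

\section{Introduction}
Radio timing fixes the phase evolution of a pulsar, so a search for its gravitational waves has only four unknown parameters. Dupuis, for the LIGO Scientific Collaboration~\cite{source}, reported a preliminary 95\% limit of about $5\times10^{-24}$ for pulsar J1939+2134 from the S3 run. That analysis used the Bayesian time-domain method~\cite{dw}. It took the noise to be Gaussian and stationary over 30 minute segments, and it supported this assumption with Kolmogorov--Smirnov tests.

The best limits for known pulsars are now below $10^{-26}$~\cite{o4a}, but they still depend on a description of the noise. The current Bayesian method adapts the segment lengths and keeps the Gaussian model within each segment~\cite{pitkin}. The Student's $t$ likelihood recently added to the 5-vector method marginalizes over an unknown Gaussian variance~\cite{py5vec}. Robust statistics use wider noise families~\cite{allen} or a model of instrumental lines~\cite{keitel}.

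Other methods learn the background from data. Injection campaigns~\cite{s1} and sky-shifting~\cite{isi} require background data that represent the noise at the signal's own parameters. The closest earlier work is Dergachev's universal statistic~\cite{derg}. It gives upper limits for any noise distribution, but it is formulated for a batch of independent, identically distributed noise samples. None of these guarantees covers an arbitrary disturbance that affects the pulsar's template alone.

Here we remove all assumptions about the form of the noise. Noise can hide a signal only by cancelling it, and noise that is independent of the star's orientation can rarely do so. We quantify this by bounding the L\'evy concentration function of the signal amplitudes. A related idea gives confidence intervals from a single observation of unknown location and scale~\cite{ar,bm}. To our knowledge the limit obtained here is new. The work is analytic, and we do not report a new numerical limit for any pulsar.

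Section~\ref{method} defines the limit and Section~\ref{validity} proves its coverage. Section~\ref{noise} shows that tests of gaussianity cannot give the same guarantee, and explains what is gained from a known noise floor. Section~\ref{sens} gives the sensitivity of a detector network and a lower bound for all methods. We conclude in Section~\ref{conclusions}.

\section{Time-domain method without a noise model}
\label{method}
Let $B_k$ be the heterodyned samples from all detectors. The signal in them is~\cite{dw}
\begin{equation}
y_k=\tfrac14F_+h_0(1+\cos^2\iota)e^{i\phi_0}-\tfrac i2F_\times h_0\cos\iota\,e^{i\phi_0}.
\end{equation}
The antenna patterns satisfy $F_++iF_\times=f_ke^{-2i\psi}$, where $f_k$ is known~\cite{jks}. Put $p=(1+\cos\iota)/2$ and $q=1-p$. In the circular polarization coordinates of Whelan \emph{et al}~\cite{whelan},
\begin{equation}
y_k=\tfrac12(f_k^*A_R+f_kA_L),\qquad A=(A_R,A_L)=h_0u,\qquad u=(p^2e^{i\alpha},\,q^2e^{i\beta}),
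\end{equation}
with $\alpha=\phi_0+2\psi$ and $\beta=\phi_0-2\psi$. We write the data as $B=\Lambda A+n$, where $n$ is the noise and the known matrix $\Lambda$ has rank two.

Apart from this signal model we make one assumption.

\medskip\noindent
\textbf{(I)} \emph{The parameters $\cos\iota$, $\psi$ and $\phi_0$ are uniform on $[-1,1]$, $[-\pi/4,\pi/4]$ and $[0,2\pi]$. They are independent of one another and of $n$.}
\medskip

These are the priors of~\cite{source}. Under them $p$ is uniform on $[0,1]$, the phases $\alpha$ and $\beta$ are uniform on the circle, and the three are independent. The noise may be non-Gaussian, non-stationary, correlated between sites or deterministic.

Let $\hat A_{\rm LS}$ be the least-squares estimate of $A$ with any fixed weights. We allow any estimator
\begin{equation}
\hat A=\hat A_{\rm LS}+\chi(B-\Lambda\hat A_{\rm LS}),
\end{equation}
where $\chi$ is an arbitrary measurable function of the residuals. This includes the maximum of the Student's $t$ likelihood of~\cite{source}. It also permits any segmentation, reweighting or glitch removal that is decided from the residuals. The residuals do not depend on $A$, so
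\begin{equation}
\hat A=h_0u+e,
\end{equation}
where the error $e$ is a function of $n$ alone. With $\|A\|=\max(|A_R|,|A_L|)$, our upper limit is
\begin{equation}
U=\tfrac{25}{6}\,\|\hat A\|.
\label{U}
\end{equation}

\begin{theorem}
\label{main}
Under (I), $\Pr(U<h_0\mid n)\le0.05$ for every $h_0$ and every noise realization $n$. The statement is false if $25/6$ is replaced by $4$.
\end{theorem}

As with the usual population limits, the coverage is an average over orientations. The larger of $U$ and any other limit has the same guarantee.

\section{Validity in arbitrary noise}
\label{validity}
We now prove Theorem~\ref{main}. Define
\begin{equation}
M(r)=\sup_{e\in\mathbb C^2}\Pr(\|u+e\|\le r).
\end{equation}
The case $h_0=0$ is trivial. Otherwise, after rescaling by $h_0$, we must show that $M(r)\le0.05$ for $r=0.24$.

Fix $e$ and let $m=\Pr(\|u+e\|\le r)$. The event requires $u_R$ and $u_L$ to lie in discs of radius $r$, centred at distances $a=|e_R|$ and $b=|e_L|$ from the origin. By symmetry we may take $a\ge b$.

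\subsection{Reduction to two moments}
Let $I$ indicate that the ray from the origin at angle $\alpha$ meets the first disc. If it does, let $X^2$ be the distance to the farthest point of intersection. Otherwise put $X=0$. Define $J$ and $Y$ in the same way from $\beta$ and the second disc. The pairs $(I,X)$ and $(J,Y)$ are independent.

The event requires $I=J=1$ and $1-Y\le p\le X$. Since $p$ is uniform,
\begin{equation}
m\le\E\,[IJ\,(X+Y-1)_+].
\label{red}
\end{equation}
By the area formula in polar coordinates, $\pi\E X^4$ is the area of the convex hull of the disc and the origin. If $a\le r$, this gives $I=1$ and $\E X^4=r^2$. If $a>r$, put $\theta_a=\arcsin(r/a)$. The hull consists of a circular sector and two right triangles, so
\begin{equation}
\E I=\frac{\theta_a}{\pi},\qquad \E X^4=\frac{r^2H(\theta_a)}{\pi},\qquad H(\theta)=\frac\pi2+\theta+\cot\theta.
\label{mom}
\end{equation}
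The same formulas hold for $J$ and $Y$, with $b$ in place of $a$. The function $H$ is convex on $(0,\pi/2]$, and
\[
H(0.3)<5.1036,\quad H(0.5)<3.9013,\quad H(0.7)<3.4581,\quad H(\pi/2)=\pi.
\]
We will also use the elementary inequality
\begin{equation}
(y-t)_+\le\frac{27}{256}\frac{y^4}{t^3}\qquad(y\ge0,\ t>0).
\label{young}
\end{equation}
The ratio $(y-t)_+/y^4$ is nondecreasing up to $y=4t/3$, where equality holds.

\subsection{A distant disc}
Suppose that $a>r$ and $\theta_a\le0.3$. The density of $u_L$ is proportional to $|u_L|^{-3/2}$ on the unit disc. Among discs of radius $r$, the centred one therefore has the largest probability, which is $\sqrt r$. Since $I$ is independent of $u_L$,
\[
m\le0.3\sqrt r/\pi<0.047.
\]
From now on we assume $\theta_a\ge0.3$ whenever $a>r$.

\subsection{Neither disc contains the origin}
Suppose that $b>r$. Taking $t=1/2$ in (\ref{young}) gives $(X+Y-1)_+\le\frac{27}{32}(X^4+Y^4)$. By (\ref{red}) and (\ref{mom}),
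\begin{equation}
m\le\frac{27r^2}{32\pi^2}\,[\theta_bH(\theta_a)+\theta_aH(\theta_b)].
\end{equation}
The bracket is convex in each variable separately. Its maximum on $[0.3,\pi/2]^2$ is thus at a corner. The corner values are $\pi^2$, less than $8.96$ (twice), and less than $3.07$. Hence $m\le27r^2/32=0.0486$.

\subsection{The second disc contains the origin}
Suppose that $b\le r$. Then $J=1$, $Y\le\sqrt{2r}$ and $\E Y^4=r^2$. Put
\[
g(s)=\E(s+Y-1)_+,\qquad s_1=1-\tfrac34\sqrt r=0.63257\ldots,
\]
so that $m\le\E[I\,g(X)]$ and $s_1^4<0.1602$. We bound $g$ on three ranges.

For $s\ge s_1$, write $s+Y-1=(s-s_1)+(Y-\frac34\sqrt r)$ and apply (\ref{young}) to the second term. This gives
\begin{equation}
g(s)\le s-s_1+\tfrac14\sqrt r=s-(1-\sqrt r)\le s-0.5101.
\label{high}
\end{equation}

For $0.48\le s\le s_1$, inequality (\ref{young}) gives $g(s)\le0.006075/(1-s)^3$. The function $s^4(1-s)^3$ is log-concave and exceeds $0.00746$ at both ends of this range. Therefore
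\[
g(s)\le0.815\,s^4\le0.004+0.796\,s^4.
\]

For $0\le s\le0.48$ we have $4(1-s)/3>\sqrt{2r}$. The ratio $(s+Y-1)_+/Y^4$ is then largest at $Y=\sqrt{2r}$, and
\[
g(s)\le\tfrac14(s+\sqrt{2r}-1)_+\le\tfrac14(s-0.307)_+\le0.004+0.796\,s^4.
\]
The last step holds because $\frac14(s-0.307)-0.796s^4$ has maximum less than $0.0036$, attained at $s=0.428\ldots$.

We claim that each pair $(\xi,\eta)$ in Table~\ref{tab} satisfies
\begin{equation}
g(s)\le\xi+\eta s^4\qquad\text{for all }s\ge0.
\label{maj}
\end{equation}
On $[0,s_1]$, every row is at least $0.004+0.796s^4$, as one checks at $s^4=0$ and $s^4=0.1602$. On $[s_1,\infty)$, use (\ref{high}) and the tangent inequality $s\le\frac34s_0+s^4/(4s_0^3)$. In every row $\eta\ge1/(4s_0^3)$ and $\xi\ge\frac34s_0-0.5101$. This proves (\ref{maj}).

\begin{table}[h]
\caption{\label{tab}Majorants of $g$. For $a>r$ the last column bounds (\ref{last}) at the two ends of the range.}
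\begin{center}
\begin{tabular}{lllll}
\hline
Range & $s_0$ & $\xi$ & $\eta$ & Bound on $m$\\
\hline
$a\le r$ & 0.68 & 0.004 & 0.796 & 0.04985\\
$0.7\le\theta_a\le\pi/2$ & 0.70 & 0.015 & 0.729 & 0.04957, 0.04950\\
$0.5\le\theta_a\le0.7$ & 0.77 & 0.0675 & 0.548 & 0.04995, 0.04979\\
$0.3\le\theta_a\le0.5$ & 0.86 & 0.135 & 0.3931 & 0.04968, 0.04961\\
\hline
\end{tabular}
\end{center}
\end{table}

If $a\le r$, then (\ref{maj}) gives $m\le\xi+\eta r^2$, which is the first row. If $a>r$, it gives
\begin{equation}
m\le[\xi\theta_a+\eta r^2H(\theta_a)]/\pi.
\label{last}
\end{equation}
This is convex in $\theta_a$, so it suffices to evaluate it at the ends of each range. All the values are below $0.05$. We have now covered every case, and $M(0.24)<0.05$.

\subsection{The constant cannot be 4}
Take $r=1/4$, $a=0.4$ and $b=0$. Any error $e$ can be produced by adding a term $\Lambda d$ to the noise. The second disc imposes $p\ge1/2$, and the cosine rule in the first gives
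\begin{equation}
m\ge\frac1\pi\int_{0.5}^{0.8}\arccos\frac{p^4+0.0975}{0.8\,p^2}\,dp.
\end{equation}
The argument of the arccosine is convex in $p$ and lies in $[0,1]$. The integrand is therefore concave, and the trapezium rule gives a lower bound. At $p=0.5$, $0.6$, $0.7$, $0.75$ and $0.8$, the integrand exceeds $0.643$, $0.662$, $0.533$, $0.403$ and $0.138$. Thus $m>0.1619/\pi>0.051$. The boundary event has probability zero, so $4\|\hat A\|<h_0$ with probability greater than $0.05$. This completes the proof of Theorem~\ref{main}. $\square$

\section{What can be gained by characterizing the noise}
\label{noise}
\subsection{Tests of gaussianity}
A disturbance of the form $\Lambda d$ leaves the residuals unchanged, so no test on the residuals can reveal it. Such a disturbance can invalidate the standard limit.

\begin{proposition}
Let $U_B$ be the 95\% Bayesian limit with a flat prior on $h_0$, the priors in (I), and a Gaussian likelihood of known variance. Over Gaussian noise plus a fixed disturbance $\Lambda d$, the infimum of the coverage of $U_B$ is at most $1/2$.
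\end{proposition}

\noindent\emph{Proof.}
Take $d=(\epsilon h_0,0)$ and let the Gaussian variance tend to zero. The prior on $A$ has full support, and its mass grows only linearly with radius. The posterior therefore concentrates at $h_0u+d$. The strain is the continuous function $(|A_R|^{1/2}+|A_L|^{1/2})^2$ of $A$, so
\[
U_B/h_0\to(|p^2e^{i\alpha}+\epsilon|^{1/2}+q)^2.
\]
This is less than 1 exactly when $\cos\alpha<-\epsilon/(2p^2)$. The probability of that event tends to $1/2$ as $\epsilon\to0$. $\square$

\medskip
The example is extreme, but it shows that the Bayesian limit does not already have the property in Theorem~\ref{main}.

\subsection{A known noise floor}
At 1284\,Hz, the signal frequency of J1939+2134, shot noise is the dominant noise source. It is then natural to assume that a Gaussian component is present, while leaving the rest of the noise arbitrary.

\medskip\noindent
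\textbf{(F)} \emph{The error is $e=\sigma_0z+d$, where $\sigma_0$ is known and $z\in\mathbb C^2$ has four independent standard normal real components. The variables $z$, $d$ and $u$ are independent.}
\medskip

This holds for least squares with fixed weights if the noise is a Gaussian process plus an independent remainder. One takes $\sigma_0^2$ to be the smallest eigenvalue of the covariance that the Gaussian part induces on the four real amplitudes. Define
\begin{equation}
W(h,\rho)=\sup_{d\in\mathbb C^2}\Pr(\|hu+\sigma_0z+d\|\le\rho),\qquad
U_F=\sup\{h>0:W(h,\|\hat A\|)>0.05\},
\end{equation}
with $U_F=0$ if the set is empty. The first supremum involves only $|d_R|$ and $|d_L|$. Let $\rho_*=1.5671\ldots$ be the median of $\|z\|$, given by $1-e^{-\rho_*^2/2}=2^{-1/2}$.

\begin{theorem}
\label{floor}
Under (I) and (F), $\Pr(U_F<h_0)\le0.05$ for every $h_0$ and every distribution of $d$. For all data $U_F\le U$. If $\|\hat A\|\le\rho_*\sigma_0$, then $U_F\le5.92\,\sigma_0$.
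\end{theorem}

\noindent\emph{Proof.}
If $U_F<h_0$, then $\|\hat A\|$ lies in the set $\{\rho:W(h_0,\rho)\le0.05\}$. This set is an interval starting at zero, and by the definition of $W$ it has probability at most $0.05$. Conditioning on $z$ gives $W(h,\rho)\le M(\rho/h)$, so $U_F\le U$.

For the last claim set $\sigma_0=1$ and write $P_j(\lambda)=e^{-\lambda}\lambda^j/j!$. Let $T_j=\sum_{i\ge j}P_i(\rho_*^2/2)$. For a complex number $y$ with $\mu=|y|^2/2$, the noncentral $\chi^2$ distribution gives
\[
\Pr(|y+z_R|\le\rho_*)=e^{-\mu}R(\mu),\qquad R(\mu)=\sum_{j\ge0}T_{j+1}\frac{\mu^j}{j!}.
\]
Poisson tails are log-concave, so $T_{j+2}/T_{j+1}$ decreases with $j$. The ratio $R'/R$ is an average of these quotients, with weights that move to larger $j$ as $\mu$ grows. Hence $\log R$ is concave.

The values $T_1,\ldots,T_6$ are $0.707107$, $0.347449$, $0.126629$, $0.036244$, $0.008497$ and $0.001683$. They give $R(1.25)=1.25305$ and $R'(1.25)=0.53700$ to five decimals. The tangent to $\log R$ at $1.25$ then yields
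\[
e^{-\mu}R(\mu)\le0.7334\,e^{-0.5714\mu}.
\]
We apply this to both polarizations. For $h\ge5.92$ we have $0.5714h^2/2>10$, so
\begin{equation}
W(h,\rho_*)\le0.7334^2\,\sup_d\E\,e^{-10|u+d|^2},
\label{Wb}
\end{equation}
where $|\cdot|$ is the Euclidean norm.

Averaging over $\alpha$ and $\beta$ and expanding the resulting Bessel functions gives
\[
\E\,e^{-10|u+d|^2}=\sum_{j,k}c_{jk}\,P_j(10|d_R|^2)\,P_k(10|d_L|^2),\qquad
c_{jk}=\E\,[P_j(10p^4)P_k(10q^4)].
\]
The supremum in (\ref{Wb}) is therefore at most $\sup_{j,k}c_{jk}$. Let $c=|\cos\iota|$, which is uniform on $[0,1]$. Put
\[
\lambda=10(p^4+q^4)=\lambda_0(1+6c^2+c^4),\qquad\lambda_0=1.25.
\]
Then $c_{00}=\E P_0(\lambda)$. For $l=j+k\ge1$ we have $c_{jk}\le\frac12\E P_l(\lambda)$. If $j\ne k$, this follows from $c_{jk}=c_{kj}$. If $j=k$, it follows from $\binom{2j}{j}4^{-j}\le\frac12$.

The variable $\gamma=\lambda-\lambda_0$ satisfies $(d\gamma/dc)^2\ge24\lambda_0\gamma$, so its density is at most $(24\lambda_0\gamma)^{-1/2}$. Integrating,
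\begin{equation}
\E P_l(\lambda)\le C(\lambda_0)\,v_l,\qquad
C(\lambda_0)=e^{-\lambda_0}\sqrt{\frac{\pi}{24\lambda_0}},\qquad
v_l=\sum_{i=0}^l\frac{\lambda_0^i}{i!}\binom{2l-2i}{l-i}4^{i-l}.
\label{C}
\end{equation}
Here $v_0=1$, $v_1=1.75$ and $v_2<1.79$. For $l\ge3$ we have $v_l\le\frac12(e^{\lambda_0}+\lambda_0^l/l!)<1.91$. Thus every $c_{jk}$ is at most $C(1.25)<0.09272$. By (\ref{Wb}), $W(h,\rho_*)<0.0499$ for all $h\ge5.92$. Since $W$ is nondecreasing in $\rho$, the claim follows. $\square$

\section{Expected multi-detector sensitivity}
\label{sens}
We now measure the cost of these guarantees when the noise happens to be Gaussian and no signal is present. Consider detectors with independent noise of single-sided spectral density $S$, and a total observing time $T$ summed over the network. Each real component of $\hat A_{\rm LS}$ has variance
\begin{equation}
\sigma^2=\frac{S}{T\langle|f|^2\rangle(1-\kappa^2)},\qquad\kappa=\frac{|\langle f^2\rangle|}{\langle|f|^2\rangle},
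\end{equation}
where the averages run over all samples. For unequal detectors one weights the averages and replaces $T/S$ by $\sum_iT_i/S_i$. The sky-averaged response has $\langle|f|^2\rangle=2/5$ and $\kappa=0$, so that $\sigma=1.581\sqrt{S/T}$.

If $\kappa=0$, the two polarization estimates are independent and
\[
\Pr(\|\hat A\|\le\rho)=(1-e^{-\rho^2/2\sigma^2})^2.
\]
For $\kappa\ne0$ the probability is at least this large, because symmetric convex sets are positively correlated under a centred Gaussian measure~\cite{royen}. For every sky position and network, therefore,
\begin{equation}
\mathrm{median}(U)\le\tfrac{25}{6}\rho_*\sigma<6.53\,\sigma,\qquad
\E U\le\tfrac{25}{6}\sqrt{\tfrac\pi2}\,(2-2^{-1/2})\,\sigma<6.76\,\sigma.
\end{equation}
If $\kappa=0$ and the whole variance is a known floor, Theorem~\ref{floor} gives $\mathrm{median}(U_F)\le5.92\,\sigma$. Full knowledge of the noise cannot do much better.

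\begin{theorem}
\label{lower}
Suppose that the noise is Gaussian and known, with $\kappa=0$. Let $V$ be any upper limit, possibly randomized, that has 95\% coverage under (I) at every $h_0$. In the absence of a signal, the median of $V$ is at least $5.5\,\sigma$.
\end{theorem}

\noindent\emph{Proof.}
Set $\sigma=1$ and $h=5.5$. Put $w_R=|\hat A_R|^2/2$, $w_L=|\hat A_L|^2/2$ and $w=w_R+w_L$. Also put $\lambda_R=h^2p^4/2$ and $\lambda_L=h^2q^4/2$. Their sum is $\lambda=\lambda_0(1+6c^2+c^4)$, where now $\lambda_0=h^2/16=1.890625$.

The likelihood ratio of $h_0=h$ against $h_0=0$ is the following average over $p$:
\begin{align*}
L&=\E\,e^{-\lambda}\sum_{l\ge0}\frac1{l!^2}\sum_{j=0}^l\binom lj^2(\lambda_Rw_R)^j(\lambda_Lw_L)^{l-j}\\
&\ge\E\,e^{-\lambda}\sum_{l\ge0}\frac{(\lambda_Rw_R+\lambda_Lw_L)^l}{l!^2}
\ge\E\,e^{-\lambda}\sum_{l\ge0}\frac{(\lambda w/2)^l}{l!^2}.
\end{align*}
The last step uses convexity and the symmetry $p\leftrightarrow q$. The final expression increases with $w$. In the absence of a signal, $w$ has density $we^{-w}$ and median $w_*=1.6783\ldots$.

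Suppose that $V<h$ with probability at least $1/2$ when $h_0=0$. Among events of that probability, $\{w\le w_*\}$ minimizes the integral of our lower bound for $L$. Integrating the terms $l\le3$ over this event gives
\[
\Pr(V<h\mid h_0=h)\ge\E[e^{-\lambda}Q(\lambda)],\qquad
Q(\lambda)=0.5+0.237\lambda+0.0337\lambda^2+0.00235\lambda^3.
\]
The coefficients of $Q$ are $\frac{l+1}{2^ll!}\sum_{i\ge l+2}P_i(w_*)$, rounded down.

Next use $Q(\lambda)\ge Q(\lambda_0+6\lambda_0c^2)$ and $e^{-\lambda_0c^4}\ge1-\lambda_0c^4$. The resulting integrand is negative for $c>1$, so extending the integral to infinity keeps a lower bound. Let $\Gamma_\nu$ be a gamma variable of shape $\nu$ and unit scale. With $C$ as in (\ref{C}),
\begin{align*}
\E[e^{-\lambda}Q(\lambda)]
&\ge C(\lambda_0)\left[\E Q(\lambda_0+\Gamma_{1/2})-\frac{\E Q(\lambda_0+\Gamma_{5/2})}{48\lambda_0}\right]\\
&>0.0397\,(1.318-0.029)>0.051.
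\end{align*}
This contradicts the coverage of $V$ at $h_0=h$. $\square$

\medskip
Table~\ref{tab2} collects the results. For $\kappa=0$, the median of $U$ exceeds the lower bound by less than 19\%, and that of $U_F$ by less than 8\%. These ratios bound what any valid competitor, including a frequentist $\mathcal F$-statistic limit, can gain by assuming Gaussian noise.

\begin{table}[h]
\caption{\label{tab2}Median 95\% limits in Gaussian noise for $\kappa=0$. The last column uses the sky-averaged response.}
\begin{center}
\begin{tabular}{llll}
\hline
Limit & Valid for & Units of $\sigma$ & Units of $\sqrt{S/T}$\\
\hline
$U$ & arbitrary noise & $6.53$ & $10.3$\\
$U_F$ & floor plus any independent disturbance & $\le5.92$ & $\le9.4$\\
Any limit & known Gaussian noise & $\ge5.5$ & $\ge8.69$\\
\hline
\end{tabular}
\end{center}
\end{table}

For the sky-averaged response the mean of $U$ is $10.7\sqrt{S/T}$. Simulations of the Bayesian method gave a mean of $(10.8\pm0.2)\sqrt{S/T}$~\cite{dw}, and later searches use a typical value of $10.4\sqrt{S/T}$~\cite{o2}. On these figures $U$ is about as sensitive as the Bayesian limit, and $U_F$ is about 10\% lower. The published values average the limits over the sky, whereas ours use the averaged response. This comparison is therefore indicative only.

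\section{Conclusions}
\label{conclusions}
A targeted search can set a 95\% upper limit without assuming that the noise is Gaussian, stationary or represented by any background sample. The limit (\ref{U}) needs only the amplitude estimates of the existing pipeline. Its constant is within about 4\% of the smallest admissible one, and its sensitivity in Gaussian noise is provably close to the best possible.

The guarantee rests on the signal model and on an isotropic orientation. It does not apply conditionally on an orientation measured by other means. A loud disturbance makes the limit weak, although it cannot make it invalid. Applying (\ref{U}) to J1939+2134 and the other known pulsars requires the heterodyned data, and remains to be done.

\end{document}
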